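\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Laughlin Ground States and Longitudinal Momenta\\
of Unstable Gluons on the Light Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variational calculation by Iwazaki suggests that gluons in a color magnetic
field, quantized on the light cone without zero modes, all carry one
longitudinal momentum. We replace it by operator inequalities which hold
uniformly in the transverse area. At weak coupling and filling up to $1/2$, the
exact ground states are Laughlin states with the smallest longitudinal momentum,
and every gluon with a larger momentum costs a finite energy. This holds for the
SU(2) Hamiltonian with all colors, helicities and vertices at any fixed
transverse cutoff. For the lowest Landau level Hamiltonian we also treat fillings
of order $1/g^2$. We prove the existence of a two dimensional quantum well there,
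and find the leading ground state energy for every total momentum and color
charge. A single momentum is selected below a critical density, but in general
not above it.
\end{abstract}

\pacs{12.38.Lg, 11.10.Ef, 73.43.-f}
\maketitle

Gluon loops favor a nonzero color magnetic field \cite{savvidy}, but a uniform
field is unstable. Charged gluons in the lowest Landau level, with their
magnetic moments along the field, have a negative mass squared \cite{no}.
Classically these modes can settle into a lattice of vortices \cite{ao}. Iwazaki
and collaborators proposed that in dense quark matter they form a fractional
quantum Hall state instead \cite{im}. Such a state requires the gluons to behave
as two dimensional particles, although nothing confines them to a layer.

Iwazaki addressed this point with light cone quantization \cite{iwa}. He kept
only the unstable modes and minimized the energy among eigenstates of the
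occupation numbers. In the resulting state all gluons have the same longitudinal
momentum. He gave a heuristic argument for a longitudinal gap and left the
formation of a quantum Hall state open. In a sequel \cite{well}, an expansion to
second order around a classical field gave a gap for modes far from the occupied
momentum. For the nearby modes the gap remained a conjecture, and the quantum
Hall state was argued for but not derived from the Hamiltonian. We know of no
later treatment which removes these approximations.

In this paper we remove them and obtain three results. (I) At filling up to $1/2$
and below an explicit coupling, we find all the ground states exactly. They are
Laughlin states, with quasiholes if the filling is below $1/2$. Here the neutral
gluons, the other helicity states, the higher Landau levels and the cubic
vertices may all be kept. (II) For the reduced Hamiltonian of Ref.~\cite{iwa},
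with a color charge as large as $O(1/g^2)$ per flux quantum, we show that the low
lying spectrum in a suitable frame is exactly that of a two dimensional Bose gas.
(III) For the same Hamiltonian we determine the leading ground state energy at
any given momentum and charge of this order, with a bound on the error. This
shows where the single momentum picture holds and where it fails.

We first specify the Hamiltonian. We take the gauge group SU(2), the gauge
$A^+=0$, and periodic fields on $-L\le x^-\le L$. Writing color vectors in bold
type, we have
\begin{equation}
H=\frac12\int dx^-d^2x:\!\Big[\mathbf F^2+(\partial_-^{-1}\mathbf G)^2\Big]\!:\,,
\qquad
\mathbf F=\mathbf F_{12},\quad
\mathbf G=\partial_i\partial_-\mathbf A_i+g\,\mathbf A_i\times\partial_-\mathbf A_i .
\label{H}
\end{equation}
The field $\mathbf A_i$ is a fixed background with $\mathbf F=-B\mathbf e_3$,
$gB=1/l^2>0$, plus a fluctuation. Following Refs.~\cite{iwa,thorn}, we omit the
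$x^-$ independent parts of the fluctuation and of $\mathbf G$. The quarks then
serve only to fix the total color charge of the gluons. This omission defines the
model, and we do not justify it within QCD, where zero modes can be
important \cite{hp}. The statements below are theorems about this model.

Let ${\cal A}=(\delta\mathbf A_1+i\delta\mathbf A_2)/\sqrt2$, and let $\mathbf T$
be the adjoint generators, so that $\mathbf T^2=2$. The terms of $\mathbf F$ and
$\mathbf G$ which are quadratic in the fluctuation are
$g{\cal A}^\dagger\mathbf T{\cal A}$ and
$ig({\cal A}^\dagger\mathbf T\partial_-{\cal A}
-\partial_-{\cal A}^\dagger\mathbf T{\cal A})$. The linear terms of
$\partial_-^{-1}\mathbf G$ and $\mathbf F$ are the real and imaginary parts of
$\sqrt2(D_1-iD_2){\cal A}$, where $D_i$ is the background derivative. Hence the
free Hamiltonian is ${\cal A}^\dagger(-D^2-2gBT^3){\cal A}$. The unstable field is
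the component with $T^3=+1$ in the lowest Landau level, and it is annihilated by
$D_1-iD_2$.

We put $\theta=\pi x^-/L$ and write $\int dx$ for $\int d^2x/2\pi l^2$. The
component of $\phi=\sqrt8\,\pi l{\cal A}$ with $T^3=\tau=0,\pm1$ has the canonical
expansion
\begin{equation}
\phi_\tau=\sum_{n\ge1}\frac{a_{n\tau}(x)e^{-in\theta}
+b^\dagger_{n\tau}(x)e^{in\theta}}{\sqrt n},\qquad
a_{n\tau}(x)=\sum_jf_{\tau j}(x)a_{n\tau j},\quad
b^\dagger_{n\tau}(x)=\sum_jf_{\tau j}(x)b^\dagger_{n\tau j}.
\label{modes}
\end{equation}
The $f_{\tau j}$ are orthonormal eigenfunctions of $D^2$, on the plane or on a
torus with $N_\phi$ flux quanta. We impose a transverse cutoff which retains the
unstable modes and satisfies
\begin{equation}
r_\tau(x)\equiv\sum_j|f_{\tau j}(x)|^2\le R .
\end{equation}
On the plane, for example, the cutoff $-D^2\le2RgB$ with integer $R$ keeps $R$
Landau levels and gives $r_\tau=R$ for all $\tau$. At a fixed point $x$, the
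$a_{n\tau}(x)$ and $b_{n\tau}(x)$ are independent oscillators, each having the
commutator $r_\tau(x)$ with its adjoint. We define
$\varrho_{n\tau}(x)=a_{n\tau}^\dagger a_{n\tau}+b_{n\tau}^\dagger b_{n\tau}$ and
$N_{n\tau}=\int dx\,\varrho_{n\tau}$, and an omitted index $\tau$ is summed over.
The momentum $P^+=\pi K/L$, with $K=\sum_nnN_n$, is conserved. So is the color
charge $Q$, to which $a_{n\tau}$ and $b_{n\tau}$ quanta contribute $\tau$ and
$-\tau$.

Let $\mathbf s_k$ and $\mathbf j_k$ be the coefficients of $e^{-ik\theta}$ in the
normal ordered forms of $\phi^\dagger\mathbf T\phi$ and
$i(\phi^\dagger\mathbf T\partial_\theta\phi
-\partial_\theta\phi^\dagger\mathbf T\phi)$. For $k\ge1$,
\begin{align}
\mathbf s_k&=\sum_{m\ge1}\frac{a_m^\dagger\mathbf Ta_{m+k}
+b_m^\dagger\mathbf T^{t}b_{m+k}}{\sqrt{m(m+k)}}+\cdots,\nonumber\\
\mathbf j_k&=\sum_{m\ge1}(2m+k)\frac{a_m^\dagger\mathbf Ta_{m+k}
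-b_m^\dagger\mathbf T^{t}b_{m+k}}{\sqrt{m(m+k)}}+\cdots,
\label{sj}
\end{align}
where the dots stand for products of two annihilation operators. We subtract the
energy of the background and measure energies in units of $gBL/2\pi$. Then
eq.~(\ref{H}) becomes
\begin{equation}
h=\int dx:\!\Big[-s_0^3+\lambda\,\mathbf s_0\cdot\mathbf s_0
+2\sum_{k\ge1}\big(\mathbf F_k^\dagger\cdot\mathbf F_k
+\mathbf E_k^\dagger\cdot\mathbf E_k\big)\Big]\!:\,,\qquad
\lambda=\frac{g^2}{16\pi^2}.
\label{h}
\end{equation}
Here $s_0^3=\sum_{n,\tau}\tau\varrho_{n\tau}/n$ is the third color component of
$\mathbf s_0$. The operators $\mathbf F_k$ and $\mathbf E_k$ are
$\sqrt\lambda\,\mathbf s_k$ and $\sqrt\lambda\,\mathbf j_k/k$, plus terms linear in
annihilation operators. All longitudinal sums are finite at fixed $K$.

If only the unstable field is kept, the linear terms vanish and $\mathbf T$ is
replaced by $1$. We obtain the reduced Hamiltonian of Ref.~\cite{iwa},
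\begin{equation}
h_r=\int dx:\!\Big[-s_0+\lambda\,\overline{|\phi|^4}
+2\lambda\sum_{k\ge1}\frac{j_k^\dagger j_k}{k^2}\Big]\!:\,,\qquad
\overline{|\phi|^4}=s_0^2+2\sum_{k\ge1}s_k^\dagger s_k ,
\label{hr}
\end{equation}
where the bar is the average over $\theta$, and the last term of $h_r$ is the
Coulomb energy. In this case $r=1$ on the plane, and $r(x)\to1$ uniformly on large
tori of fixed shape. (The field in Ref.~\cite{iwa} is larger by a factor
$\sqrt2$, which only doubles $\lambda$ and the unit of energy. Its $b^\dagger$ is
also multiplied by $f_j^*$ in place of $f_j$. That makes no difference in number
eigenstates, but $f_j$ is needed for $\phi$ to lie in the Landau level.)

We now derive the basic inequalities. It is known that the classical light cone
Hamiltonian is a sum of squares \cite{abm}. Normal ordering destroys its
positivity by subtracting the self-induced inertias \cite{pb}. The useful point
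is that if the factor which lowers the momentum stands on the right, the
subtraction is finite and vanishes for $n=1$. Indeed, by eq.~(\ref{sj}) the only
contraction in $s_k^\dagger s_k$ or $j_k^\dagger j_k$ is that of an oscillator
with momentum $m=n-k\ge1$. Therefore
\begin{equation}
2\sum_{k\ge1}:\!\Big(s_k^\dagger s_k+\frac{j_k^\dagger j_k}{k^2}\Big)\!:
\;=\;2\sum_{k\ge1}\Big(s_k^\dagger s_k+\frac{j_k^\dagger j_k}{k^2}\Big)
-r\sum_n\sigma_n\varrho_n ,
\label{order}
\end{equation}
with
\begin{equation}
\sigma_n=\sum_{m=1}^{n-1}\frac2{mn}\Big[1+\frac{(n+m)^2}{(n-m)^2}\Big]
=\sum_{k=1}^{n-1}\Big(\frac4{nk}+\frac8{k^2}\Big).
\end{equation}
We have $\sigma_1=0$, $\sigma_2=10$ and $\sigma_n<2+4\pi^2/3<16$. It follows that
\begin{equation}
\sigma_n\le\frac{20}3\Big(n-\frac1n\Big),\qquad
2\sigma_n+\frac3{n^2}\le14\Big(n-\frac1n\Big)\qquad(n\ge2).
\label{sigma}
\end{equation}
Dropping the positive sum on the right side of eq.~(\ref{order}) and integrating
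over $x$, we find
\begin{equation}
h_r+K\;\ge\;\Big(1-\frac{20}3\lambda R\Big)\sum_n\Big(n-\frac1n\Big)N_n
+\lambda\int dx:\!s_0^2\!:\,.
\label{br}
\end{equation}
The last term is nonnegative, since $s_0=\sum_n\varrho_n/n$ and every term of
$:\!s_0^2\!:$ is a pair annihilation operator multiplied on the left by its
adjoint.

The same argument applies to the sum over $k$ in eq.~(\ref{h}). The linear terms
in $\mathbf F_k$ and $\mathbf E_k$ produce no contractions. The factor $r$ is
replaced by the matrix $\mathbf T\cdot r\,\mathbf T\le2R$, where
$r={\rm diag}(r_\tau)$. Thus this sum, including all the cubic vertices, is at
least $-2\lambda R\sum_n\sigma_n\varrho_n$.

The term $:\!\mathbf s_0\cdot\mathbf s_0\!:$ needs more care, because it is
attractive in some color channels. We claim that
\begin{equation}
:\!\mathbf s_0\cdot\mathbf s_0\!:\;\ge\;-R\,(4U+3Z),\qquad
U=\sum_{n,\tau}\frac{1-\tau}n\,\varrho_{n\tau},\quad
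Z=\sum_{n\ge2}\frac{\varrho_n}{n^2}.
\label{zero}
\end{equation}
If $r_\tau(x)<R$, we add to each oscillator an independent one in its vacuum, with
commutator $R-r_\tau$. This does not change normal ordered expectation values.
After a rescaling we may therefore take all commutators and $R$ equal to $1$.
Write $\mathbf S=\mathbf s_0=\sum_n(a_n^\dagger\mathbf Ta_n
+b_n^\dagger\mathbf T^tb_n)/n$ and $S^\pm=S^1\pm iS^2$. Then
\begin{equation}
:\!\mathbf S\cdot\mathbf S\!:\;=(S^3)^2+S_\perp^2-2\varrho_1-2Z,\qquad
S^3=\sum_n\frac{\varrho_n}n-U\ge\varrho_1-U ,
\end{equation}
where $S_\perp^2=(S^1)^2+(S^2)^2\ge0$. Moreover $[S^+,S^-]=2Y$ with
$Y=\sum_{n,\tau}\tau(a_{n\tau}^\dagger a_{n\tau}
-b_{n\tau}^\dagger b_{n\tau})/n^2$. Hence $S_\perp^2=S^\mp S^\pm\pm Y\ge\pm Y$.
The numbers of $a_1$ and of $b_1$ quanta, each summed over $\tau$, commute with
$\mathbf S$, $U$, $Y$ and $Z$, so we may fix them. There are three cases.

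If $\varrho_1=0$, then $:\!\mathbf S\cdot\mathbf S\!:\,\ge-2Z$.

If $\varrho_1\ge2$, we use $(S^3)^2\ge4S^3-4\ge2\varrho_1-4U$ and get the bound
$-4U-2Z$.

If $\varrho_1=1$, we use $(S^3)^2\ge2S^3-1\ge1-2U$. We take the upper sign in
$S_\perp^2\ge\pm Y$ when the quantum with $n=1$ is of type $a$, and the lower sign
otherwise. This gives $S_\perp^2\ge1-U-Z$, and the bound is $-3U-3Z$.

This proves eq.~(\ref{zero}). Now
$K-\int dx\,s_0^3=\sum_n(n-1/n)N_n+\int dx\,U$. Using eq.~(\ref{sigma}), we arrive at
\begin{equation}
h+K\;\ge\;(1-14\lambda R)\sum_{n,\tau}\Big(n-\frac\tau n\Big)N_{n\tau}.
\label{bf}
\end{equation}
Both (\ref{br}) and (\ref{bf}) hold for any number of gluons and any area.

These inequalities can be saturated. Suppose that the prefactor in
eq.~(\ref{bf}), or in eq.~(\ref{br}), is positive. Then the Hamiltonian is at
least $-K$, and a state $\Psi$ has the energy $-K$ if and only if it has that
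expectation value. Such a state contains only gluons with $n=1$ and $\tau=+1$,
whose operators we call $a$ and $b$. For these states the number of gluons is $K$,
so the cubic terms have zero expectation value. The remaining terms give
\begin{equation}
\langle h+K\rangle=\sum_{\ell\ge0}2\ell\,\langle{\cal N}_\ell\rangle
+\lambda\int dx\,\Big(\|a(x)^2\Psi\|^2+\|b(x)^2\Psi\|^2
+4\|a(x)b(x)\Psi\|^2\Big),
\label{n1}
\end{equation}
where ${\cal N}_\ell$ counts the gluons in the Landau level $\ell$. This vanishes
exactly when all gluons are in the lowest level and the wave function vanishes
whenever two of them meet.

Apart from a Gaussian factor, the wave function is then holomorphic in the
position $z$ of an $a$ gluon and antiholomorphic in the position $z'$ of a $b$
gluon. A function of $z$ and $\bar z'$ of this kind which vanishes for $z=z'$
vanishes identically. So the two charges cannot both be present. For one charge we
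are left with the zero modes of the contact interaction
$V_0=\int dx\,a^{\dagger2}a^2$, which are well known \cite{laughlin}. On the plane
they are
\begin{equation}
\Psi=P(z_1,\dots,z_K)\prod_{i<j}(z_i-z_j)^2\,e^{-\sum_i|z_i|^2/4l^2},
\label{L}
\end{equation}
with $P$ symmetric and holomorphic. On a torus they exist for $K\le N_\phi/2$, and
at $K=N_\phi/2$ they are the two Laughlin states of filling $1/2$ \cite{torus}. We
have thus shown the following.

(I) \emph{Let $\lambda R<1/14$ for $h$, or $\lambda R<3/20$ for $h_r$. Take any
$K\ge1$ on the plane, or $1\le K\le N_\phi/2$ on a torus. The lowest energy at
momentum $K$ is exactly $-K$. The ground states are spanned by the Laughlin states
and their quasihole states, made of $K$ unstable gluons with $p^+=\pi/L$ and a
common charge, so that $Q=\pm K$. In any state of momentum $K$, the excitation
energy is at least $\Delta_0\langle N'\rangle$. Here $N'=\sum_{n\ge2}N_n$, and
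$\Delta_0=\frac32-21\lambda R$ for $h$, while $\Delta_0=\frac32-10\lambda R$ for
$h_r$.}

For $R=1$ the two conditions read $g^2/4\pi<2\pi/7$ and $g^2/4\pi<3\pi/5$. The
first condition becomes stronger as the cutoff is raised, so we make no claim
about the limit $R\to\infty$ at fixed $g$.

We next turn to higher densities, since the state of Ref.~\cite{iwa} contains of
order $1/\lambda$ gluons per flux quantum. From here on we consider $h_r$. We take
a torus made of $M\times M$ cells of a triangular lattice with one flux quantum per
cell, so that $N_\phi=M^2$. By charge conjugation we may assume $Q\ge0$, and we put
\begin{equation}
\kappa=\lambda K/N_\phi,\qquad q=\lambda Q/N_\phi,\qquad 0\le q\le\kappa .
\end{equation}
The Abrikosov ratio of a function $u$ in the lowest Landau level is
$N_\phi\int dx|u|^4/(\int dx|u|^2)^2$. The triangular vortex lattice fits on these
tori and has the ratio $\beta_\triangle=1.1595\ldots$ \cite{abrikosov}.

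Let $\epsilon(N)$ be the lowest eigenvalue of $V_0$ for $N$ particles. It is
nondecreasing in $N$, because $V_0$ is a sum of nonnegative pair terms. Putting
all particles in the vortex lattice gives
$\epsilon(N)\le\beta_\triangle N^2/N_\phi$. To bound the cost of one more particle,
let $\psi$ be a normalized $N$ particle ground state, and use the states
$a_j^\dagger\psi$ as trial states. From
$a(x)^2a_j^\dagger=a_j^\dagger a(x)^2+2f_j(x)a(x)$ we get
\begin{equation}
\sum_j\|a(x)^2a_j^\dagger\psi\|^2=(N+N_\phi+2)\|a(x)^2\psi\|^2
+4r(x)\|a(x)\psi\|^2 .
\end{equation}
We integrate over $x$ and divide by $\sum_j\|a_j^\dagger\psi\|^2=N+N_\phi$. The
result is
\begin{equation}
\epsilon(N+1)-\epsilon(N)\le\frac{2\epsilon(N)+4RN}{N+N_\phi}
\le2\beta_\triangle\frac N{N_\phi}+4R .
\label{chem}
\end{equation}
A state of charge $Q$ contains at least $Q-N'$ gluons of type $a_1$. Since
$\int dx:\!s_0^2\!:\,\ge V_0$, eqs.~(\ref{br}) and (\ref{chem}) imply, for all $K$,
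\begin{equation}
h_r+K\;\ge\;\lambda\epsilon(Q)+\Delta N',\qquad
\Delta=\frac32-14\lambda R-2\beta_\triangle q ,
\label{well}
\end{equation}
provided $\Delta\ge0$.

An excitation which moves a gluon to another momentum changes $K$. To compare
different $K$ we use the energy $H+vP^+$ of an inertial observer, where $v>0$
specifies the frame. In our units it is $h_r+\mu K$, with $\mu=2\pi^2v/gBL^2$. Each
$a_n$ gluon contributes $n-1$ to $K-Q$, and each $b_n$ gluon contributes $n+1$.
Thus for $K=Q$ only $a_1$ gluons occur, and $h_r+K=\lambda V_0$. For $K=Q+1$ we
have $N'=1$, and otherwise $K\ge Q+2$. Equation (\ref{well}) now gives the quantum
well.

(II) \emph{Fix the charge $Q$, with $\Delta\ge0$, and let $\mu>1$. The ground
states of $h_r+\mu K$ consist of exactly $Q$ gluons, all with $p^+=\pi/L$. Up to
the excitation energy $\min\{2(\mu-1),\,\mu-1+\Delta\}$, the levels and
eigenstates are exactly those of the two dimensional Bose gas
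$(\mu-1)Q+\lambda V_0$.}

For small $\lambda$ this covers fillings up to about $3/(4\beta_\triangle\lambda)$.
At $Q=N_\phi/2$ the ground states are again the Laughlin states. The only possible
excitations below the stated energy are then the transverse ones of $V_0$. Their
gap is a separate problem, which we do not treat; see Ref.~\cite{gap} for recent
results on gaps of pseudopotential Hamiltonians.

We now come to the problem posed in Ref.~\cite{iwa}, which is to minimize $h_r$
with both $K$ and $Q$ given. Call the minimum $E$. We let $N_\phi\to\infty$ at fixed
small $\lambda$, with $\kappa$ and $q$ converging and $\kappa>0$ in the limit. Let
$\beta$ be the infimum of the Abrikosov ratio over all $M$ and all $u$. Clearly
$1\le\beta\le\beta_\triangle$. Recent work gives
$\beta=\beta_\triangle$ \cite{sharp}, but we need this only for the numerical value.

We describe the momentum distribution of a state by
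\begin{equation}
w_m=\frac{\lambda}{|m|N_\phi}\times
\begin{cases}
\text{mean number of $a_m$ gluons}, & m>0,\\
\text{mean number of $b_{-m}$ gluons}, & m<0.
\end{cases}
\end{equation}
Then $\sum_mm^2w_m=\kappa$ and $\sum_mmw_m=q$. The sum $W=\sum_mw_m$ satisfies
$W\le\kappa$. For $q>0$ let $n$ be the integer part of $\kappa/q$. We have
\begin{equation}
0\le\sum_m(m-n)(m-n-1)\,w_m=n(n+1)(W-W_0),\qquad
W_0=\frac{(2n+1)q-\kappa}{n(n+1)} .
\label{W0}
\end{equation}
For $q=0$ we put $W_0=0$. The value $W=\kappa$ is attained with $m=\pm1$ only. The
value $W_0$ is attained with $m=n,n+1$ only, or, when $q=0$, approached with
$m=\pm m_0$ and $m_0\to\infty$. By mixing these distributions, every positive $W$
in $[W_0,\kappa]$ is attained with finitely many $m$. We will show that the energy
per flux quantum is $e/\lambda$ to leading order, where
\begin{equation}
e=\min_{W_0\le W\le\kappa}(-W+\beta W^2).
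\label{e}
\end{equation}
The minimizer $W_*$ is the point of the interval closest to $1/2\beta$.

For the upper bound, take any distribution $w_m$ with finite support which obeys
the constraints. Choose a magnetically periodic function $u$ in the lowest Landau
level whose ratio is below $\beta+\delta$. Cut a fundamental domain of the large
torus into strips $S_m$ with area fractions $w_m/W$. Let $u_m$ be the projection
onto the lowest Landau level of the function which equals $u$ on $S_m$ and zero
elsewhere. The kernel of the projection is a periodized Gaussian, and the Gaussian
kernel reproduces $u$. So the projection changes the function only by a bounded
amount, which decays like a Gaussian with the distance from the boundary of $S_m$.
After normalizing $u_m$ we have
\begin{equation}
\int dx\,|u_m|^4\le\frac{(\beta+\delta+o(1))\,W}{w_mN_\phi},\qquad
\int dx\,|u_m|^2|u_{m'}|^2=O(N_\phi^{-3/2})\quad(m\ne m').
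\end{equation}
Put $|m|w_mN_\phi/\lambda+o(N_\phi)$ gluons of the species $m$ in the orbital $u_m$
(its conjugate if $m<0$). Only those terms of $h_r$ which preserve the number of
each species contribute to the expectation value. Terms with two different species
contribute $O(N_\phi^{1/2})$, and the only quartic term with a single species comes
from $:\!s_0^2\!:$. Hence
\begin{equation}
\frac{\lambda\langle h_r\rangle}{N_\phi}\le-W+(\beta+\delta)\sum_mw_mW+o(1)
=-W+(\beta+\delta)W^2+o(1).
\label{up}
\end{equation}
To meet the integer constraints exactly, we remove a fraction $\delta$ of each
species. We supply the missing $K$ and $Q$ by $a_1$ and $b_1$ gluons, and by one
$a_2$ gluon if the missing $K-Q$ is odd. This changes the distribution by
$O(\delta)$, and we apply the construction to the new distribution. A single extra
gluon changes the energy by $O(1)$. Letting $\delta\to0$, we obtain
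$\limsup\lambda E/N_\phi\le e$.

For the lower bound we use coherent states, as is done for rotating Bose
gases \cite{lsy}. The new difficulty is that the reordering constant diverges
logarithmically with the longitudinal cutoff. The obvious cutoff $K$ is useless,
since it grows with the area. We use the momentum present at each point instead,
an idea related to Nelson's treatment of $\phi^4$ theory in two
dimensions \cite{nelson}. Below, $\lambda\le1/10$, the torus is so large that
$1/2\le r\le3/2$, and $C$ denotes constants which depend only on an upper bound
for $\kappa$.

For a polynomial $p$ in finitely many oscillator amplitudes, let $[p]_A$ be its
antinormal ordered form. The expectation value of $[p]_A$ is the average of $p$
over the Husimi probability distribution of the state. So $p\ge p'$ implies
$[p]_A\ge[p']_A$. Fix $x$, and let $\phi_J$ be the part of $\phi$ with $n\le J$.
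Wick's theorem gives
\begin{equation}
\big[|\phi_J|^4\big]_A=\;:\!|\phi_J|^4\!:+\,4rc_J:\!|\phi_J|^2\!:+\,2r^2c_J^2,\qquad
c_J=2\sum_{n\le J}\frac1n .
\label{wick}
\end{equation}
Let $\Lambda$ be the least integer with $\Lambda\ge1/\lambda$. Let $\chi$ be the
field obtained from $\phi$ by multiplying the mode $n$ by
$\max(1-n/\Lambda,0)$. For $J\ge\Lambda$, $\chi$ is the convolution of $\phi_J$ with
the Fej\'er kernel in $\theta$, which is a probability density. Thus
$\overline{|\chi|^4}\le\overline{|\phi_J|^4}$ for classical fields.

All the $\theta$ averaged operators commute with the local momentum
$K_x=r^{-1}\sum_nn\varrho_n(x)$, whose eigenvalues are integers. On an eigenspace
of $K_x$ the local oscillators with $n>K_x$ are empty. We may therefore choose
$J=\Lambda+K_x$ there, without changing the normal ordered expectation values.
This gives the operator inequality
\begin{equation}
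:\!\overline{|\phi|^4}\!:\;\ge\;\Big[\overline{|\chi|^4}\Big]_A
-4rc\,s_0-2r^2c^2,\qquad
c\equiv c_{\Lambda+K_x}\le2+2\ln\Lambda+2\sqrt{K_x/\Lambda}.
\label{local}
\end{equation}

We evaluate it in a ground state. Since $\int dx\,rK_x=K$, we have
$\int dx\langle c^2\rangle\le CN_\phi\ln^2(1/\lambda)$. The upper bound gives
$E+K\le CN_\phi/\lambda$. Equation (\ref{br}) and
$s_0^2\le\;:\!s_0^2\!:+\,rs_0$ then give
$\int dx\langle s_0^2\rangle\le CN_\phi/\lambda^2$. By the Schwarz inequality, the
last two terms of eq.~(\ref{local}) contribute at most
$CN_\phi\lambda^{-1}\ln(1/\lambda)$ in magnitude to the integral over $x$.

In the first term, the Husimi distribution at each $x$ is a marginal of the joint
Husimi distribution of all oscillators with $n<\Lambda$. For every sample of this
distribution and every $\theta$, the function $\chi$ lies in the lowest Landau
level. The definition of $\beta$ and the Schwarz inequality give
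\begin{equation}
\int dx\,\Big\langle\Big[\overline{|\chi|^4}\Big]_A\Big\rangle
\ge\frac\beta{N_\phi}\Big(\int dx\,
\Big\langle\Big[\overline{|\chi|^2}\Big]_A\Big\rangle\Big)^2 .
\end{equation}
The integral on the right is nonnegative and is at least
$(N_\phi/\lambda)\sum_m(1-2|m|/\Lambda)w_m\ge(N_\phi/\lambda)(W-2\lambda\kappa)$.
Finally, the reordering in eq.~(\ref{order}), applied to the $j_k$ alone, shows
that the Coulomb energy is at least $-16\lambda RK$. Collecting the terms, we find
\begin{equation}
\frac{\lambda E}{N_\phi}\ge-W+\beta W^2-\eta,\qquad\eta=C\lambda\ln(1/\lambda),
\label{low}
\end{equation}
where $W$ belongs to the ground state. Comparison with the upper bound gives, in
the limit $N_\phi\to\infty$,
\begin{equation}
\beta(W-W_*)^2+|2\beta W_*-1|\,|W-W_*|\le\eta .
\label{stab}
\end{equation}
We combine this with $\kappa-W=\sum_m(m^2-1)w_m$ and with eq.~(\ref{W0}). In the
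latter, for fixed $n$, the coefficient $(m-n)(m-n-1)$ is at least a positive
multiple of $m^2$ for $m\ne n,n+1$. We obtain the third result.

(III) \emph{As $N_\phi\to\infty$, all limit points of $\lambda E/N_\phi$ lie in
$[e-\eta,e]$, with $e$ given by eq.~(\ref{e}) and $\eta=C\lambda\ln(1/\lambda)$.
In the same limit, every ground state behaves as follows.}

\emph{(a) If $\kappa<1/2\beta$, then $e=-\kappa+\beta\kappa^2$, and
$\sum_{|m|\ge2}m^2w_m\le4\eta/[3(1-2\beta\kappa)]$. For any charge, all but a
fraction $O(\eta)$ of the momentum is carried by gluons with $p^+=\pi/L$.}

\emph{(b) If $W_0\le1/2\beta\le\kappa$, then $e=-1/4\beta$, and
$|W-1/2\beta|\le\sqrt{\eta/\beta}$.}

\emph{(c) If $W_0>1/2\beta$, then $e=-W_0+\beta W_0^2$. All but a fraction $O(\eta)$
of the momentum is carried by gluons of positive charge with the two momenta
$n\pi/L$ and $(n+1)\pi/L$, where $n$ is the integer part of $\kappa/q$. Their
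weights are}
\begin{equation}
w_n=\frac{(n+1)q-\kappa}n+O(\eta),\qquad
w_{n+1}=\frac{\kappa-nq}{n+1}+O(\eta).
\end{equation}
Here the constants in $O(\eta)$ may depend on $\kappa$ and $q$.

Let us compare this with Ref.~\cite{iwa}. As $g\to0$, a single momentum is indeed
selected in case (a), where its value is now determined. In case (c) it is selected
if and only if $\kappa/q$ is an integer. In case (b) the leading energy does not fix
the distribution, and we have not determined it. However, a single momentum
$m\pi/L$ would require $\kappa=m^2W$, so it is excluded unless $2\beta\kappa$ is the
square of an integer.

The energy functional of Ref.~\cite{iwa} corresponds to $\beta=2$, and its minimum
is $e=-1/8$. The true minimum is $-1/4\beta\simeq-0.216$. The uniformity of the
mean charge density, which is required there, costs nothing. The equal mixture of
all ground states is invariant under the magnetic translations of the torus. These
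act irreducibly on the Landau level, so the mean charge density of the mixture is
$Qr(x)/N_\phi$.

A simple example shows why number eigenstates can be misleading, and why (I) needs
a condition on the coupling. On the plane take two gluons with $K=4$ and $Q=2$, both
in the orbital $f=e^{-|z|^2/4l^2}$, for which $\int dx|f|^4=1/2$. Their momenta are
$(2,2)$ or $(1,3)$. By eq.~(\ref{sj}), the quartic part of $h_r$ contains
\begin{equation}
\lambda\int dx\Big[\frac14a_2^{\dagger2}a_2^2
+\Big(\frac43+\frac83\Big)a_1^\dagger a_3^\dagger a_1a_3
+\frac{1+15}{\sqrt3}\big(a_1^\dagger a_3^\dagger a_2^2+{\rm h.c.}\big)\Big],
\end{equation}
where the second number in each sum comes from the Coulomb term. The matrices of the
Coulomb energy and of $h_r+K$ between the two states are
\begin{equation}
\lambda\begin{pmatrix}0&\frac{15}2\sqrt{2/3}\\[2pt]
\frac{15}2\sqrt{2/3}&\frac43\end{pmatrix},\qquad
\begin{pmatrix}3+\lambda/4&8\sqrt{2/3}\,\lambda\\[2pt]
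8\sqrt{2/3}\,\lambda&\frac83+2\lambda\end{pmatrix}.
\end{equation}
The first has nonnegative diagonal elements, as found in Ref.~\cite{iwa}, but it has
a negative eigenvalue. A state with vanishing Coulomb energy therefore does not
minimize that energy. The second matrix has the determinant
$8+20\lambda/3-253\lambda^2/6$, which is negative for $\lambda>12/23$. Beyond this
coupling the Laughlin state is not the ground state at $K=4$. So the constant $3/20$
in (I) cannot be improved by more than a factor $3.5$.

In summary, for the light cone Hamiltonian without zero modes, the two dimensional
behavior of the unstable gluons can be proved. At weak coupling and filling up to
$1/2$ the exact ground states are Laughlin states, even when all the other gluon
modes below a cutoff are included. For the reduced Hamiltonian the quantum well
persists up to fillings of order $1/g^2$. At given momentum and charge of this order
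the energy is governed by the Abrikosov constant, and the gluons leave the lowest
longitudinal momentum when $K/N_\phi$ exceeds $8\pi^2/\beta g^2$. The momentum
distribution in case (b), the removal of the transverse cutoff and the effect of the
zero modes remain open.

\end{document}
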